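\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\oH}{H}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
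\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\RR}{RR}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Kum}{Kum}

\subjclass[2020]{Primary: 14J42}
\keywords{Singular symplectic varieties, lagrangian fibrations, dual fibration, Riemann--Roch polynomial}

\begin{document}

\title[The Riemann--Roch polynomial and the dual fibration]{The Huybrechts--Riemann--Roch polynomial and the dual lagrangian fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a projective primitive symplectic variety, with arbitrary singularities, and a lagrangian fibration over a projective space without multiple fibres in codimension one. We prove that the Huybrechts--Riemann--Roch polynomial computes the intersection numbers of sections of the dual fibration. We deduce that, up to scaling, it depends only on the abelian variety underlying the generic fibre, and that its coefficients are positive when $b_2\geq5$.
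\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a primitive symplectic variety $X$ of dimension $2n$, the Euler characteristic of a line bundle is a polynomial $\RR_X$ in its Beauville--Bogomolov--Fujiki square, the \emph{Huybrechts--Riemann--Roch polynomial}. The known irreducible holomorphic symplectic manifolds realise only two such polynomials in each dimension,
\[ \binom{t/2+n+1}{n}\qquad\text{and}\qquad (n+1)\binom{t/2+n}{n}, \]
said to be of $\operatorname{K3}^{[n]}$-type and of $\Kum_n$-type (\cite{EGL,Nie,Rio}). Jiang proved that the coefficients of $\RR_X$ are positive for every irreducible holomorphic symplectic manifold (\cite{Jia}).

Far less is known when $X$ is singular. Onorati and R\'ios Ortiz showed, by means of a relative theta divisor, that the singular moduli spaces of sheaves on K3 surfaces have the same polynomial as the Hilbert schemes (\cite[Theorem~C]{OR}). Jiang's argument uses Rozansky--Witten theory, and hence a tangent bundle; parts of that theory extend to orbifolds (\cite{BS}), but most singular moduli spaces are not orbifolds. One would like to know what $\RR_X$ measures, why varieties of different deformation types share it, and whether its positivity has anything to do with smoothness.

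We answer these questions for varieties fibred over a projective space. Call a lagrangian fibration $f\colon X\to\P^n$ \emph{admissible} if $X$ is projective and $f$ has no multiple fibres in codimension one. Nothing is required of the singularities of $X$, nor of the remaining fibres. By the recent proofs of the SYZ conjecture (\cite{EM,OAIa}) and of the conjecture on the base (\cite{OAIb}), together with \cite{KOS,KV}, every irreducible holomorphic symplectic manifold with $b_2\geq5$ deforms to one with an admissible fibration. Moreover, any lagrangian fibration over $\P^n$ of a factorial projective irreducible symplectic variety is admissible (\cite[Proposition~5.4]{KOS}).

For an admissible $f$, the groups $\Pic^0(X_b)$ form a complex manifold $P\to\P^n$, the \emph{dual fibration}. A continuous section $s$ of $P$ has a class $\alpha_s\in\oH^2(X,\Z)$, defined modulo $f^*\sO(1)$, whose square is well defined (see Section~\ref{section:sections}). We write $Z_s\subset P$ for the image of $s$ and $Z$ for the zero section.

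\begin{thmA}[Theorem~\ref{thm:formula}]
Let $f\colon X\to\P^n$ be an admissible lagrangian fibration of a primitive symplectic variety. For every continuous section $s$ of the dual fibration,
\[ Z_s\cdot Z=(-1)^n\RR_X\big(q_X(\alpha_s)\big). \]
\end{thmA}

For an elliptic K3 surface this is the height formula $h(s)=4+2\,Z_s\cdot Z$ on the narrow Mordell--Weil lattice. In higher dimension the statement appears to be new even for manifolds. If $s$ is holomorphic, it says that the number of points $b$ with $Ns(b)=0$, when finite and counted with multiplicities, is exactly $(-1)^n\RR_X(N^2q_X(\alpha_s))$. These are the torsion points whose density was studied by Voisin in \cite{Voi}.

The dual fibration does not remember which torsor $X$ is, nor how it was compactified. This leads to the second result.

\begin{thmB}[Theorem~\ref{thm:invariance}]
Let $X_1\to\P^n$ and $X_2\to\P^n$ be admissible lagrangian fibrations whose generic fibres are torsors under the same abelian variety. Then $\RR_{X_1}(t)=\RR_{X_2}(ct)$, where $c\in\Q_{>0}$ and $c^n=C_{X_1}/C_{X_2}$ is the ratio of the Fujiki constants.
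\end{thmB}

The two fibrations need not be locally isomorphic over the base, as they are in the theory of Tate--Shafarevich twists (see for instance \cite{Sac,Bai}), and one variety may be smooth while the other is singular. Applied to Beauville--Mukai systems, Theorem~B accounts both for \cite[Theorem~C]{OR} and for the coincidence between OG10 and $\operatorname{K3}^{[5]}$ found in \cite{Rio}. It also shows that the singular Albanese fibres of moduli spaces of sheaves on abelian surfaces have polynomial of $\Kum_n$-type (Corollary~\ref{cor:Kummer}).

Our last result extends Jiang's theorem to fibred varieties with arbitrary symplectic singularities. Let $G^m_k$ be the Gegenbauer polynomial of degree $k$ and parameter $m/2$, normalised by $G^m_k(1)=1$.

\begin{thmC}[Theorem~\ref{thm:positivity}]
Let $X$ be a primitive symplectic variety with $b_2\geq5$, locally trivial deformation equivalent to one with an admissible lagrangian fibration. Then there are rational numbers $\rho>0$ and $c_k\geq0$, with $c_n>0$ and $c_{n-1}=0$, such that
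\[ \RR_X(t)=\sum_{k=0}^n c_k\,G^{b_2}_k\Big(1+\frac t\rho\Big). \]
In particular, all the coefficients of $\RR_X$ are positive.
\end{thmC}

Two limitations should be stated. We do not treat singular bases, which do occur for singular $X$. Nor do we decide whether the two polynomials above are the only ones realised by manifolds.

Here is how the proofs go. The Fourier--Mukai transform of $\sO_X$ should be a line bundle on $Z$, placed in degree $n$. This is Mumford's computation for abelian varieties and Arinkin's for compactified Jacobians (\cite{Ari}); see \cite{MSY} for a broader conjectural picture. We check it only near the \emph{unitary} line bundles on the fibres, where Takegoshi's torsion-freeness theorem applies. This suffices for Theorem~A, because every continuous section is homotopic to one with unitary values.

For Theorem~C, the point is that $P$ is smooth however singular $X$ is. We embed $P$ in a primitive symplectic variety $X^\vee$, following Sacc\`a's use of the minimal model program (\cite{Sac}; for other constructions of the dual see \cite{Kim21,Kim24}). Theorem~A then expresses $\RR_X$ as a matrix coefficient of the class of the lagrangian $\P^n\cong Z\subset X^\vee$, for the action of the Looijenga--Lunts--Verbitsky algebra on intersection cohomology. Positivity comes from the Hodge--Riemann relations. The idea of studying a lagrangian class through its annihilator in this algebra is taken from the work of Beckmann and Markman on atomic objects (\cite{Bec,Mar}).

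\subsection*{Structure of the paper}
Section~\ref{section:preliminaries} fixes notation and recalls the results we quote. The dual fibration is constructed in Section~\ref{section:dual}. Theorems~A and~B, and the application to abelian surfaces, are proved in Section~\ref{section:formula}. In Section~\ref{section:compactification} we compactify the dual fibration, and Section~\ref{section:positivity} contains the proof of Theorem~C.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{section:preliminaries}

We work over $\C$, and sheaves are taken in the analytic topology.

\subsection{Primitive symplectic varieties}\label{section:psv}
A \emph{primitive symplectic variety} is a normal compact K\"ahler space $X$ with $\oH^1(X,\sO_X)=0$, such that the holomorphic $2$-forms on $X_\reg$ are the multiples of one symplectic form $\sigma$, which extends to a resolution. It has rational singularities and $\omega_X\cong\sO_X$. We write $\dim X=2n$ and use the following facts from \cite{BL}.
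\begin{itemize}
\item The Hodge structure on $\oH^2(X,\Q)$ is pure and carries the BBF form $q_X$, of signature $(3,b_2-3)$. On $(1,1)$-classes $q_X(\alpha)$ is a fixed positive multiple of $\int_X\alpha^2(\sigma\bar\sigma)^{n-1}$. The Fujiki relation $\int_X\alpha^{2n}=C_Xq_X(\alpha)^n$ holds with $C_X>0$.
\item The period map of the locally trivial Kuranishi family is a local isomorphism, and this family has a simultaneous resolution. We denote by $\pi\colon\widetilde X\to X$ the resolution of the central fibre; it is a projective morphism.
\item If $b_2\geq5$, the locally trivial monodromy group has finite index in the orthogonal group of the BBF lattice.
\end{itemize}

\begin{lem}\label{lem:small}
Let $Y\dashrightarrow Y'$ be an isomorphism in codimension one between projective primitive symplectic varieties, matching the symplectic forms. If a divisor $D$ and its transform $D'$ are both $\Q$-Cartier, then $\int_YD^2(\sigma\bar\sigma)^{n-1}=\int_{Y'}D'^2(\sigma\bar\sigma)^{n-1}$.
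\end{lem}
\begin{proof}
Pull everything back to a common resolution. There $D-D'$ is exceptional over both $Y$ and $Y'$, and the class of $\sigma$ comes from both. By the projection formula, $D-D'$ pairs trivially with $D(\sigma\bar\sigma)^{n-1}$ and with $D'(\sigma\bar\sigma)^{n-1}$.
\end{proof}

\subsection{The Huybrechts--Riemann--Roch polynomial}
By \cite[Corollary~5.16]{BL}, there is a polynomial $\RR_X\in\Q[t]$, invariant under locally trivial deformations, such that $\chi(M)=\RR_X(q_X(M))$ for all line bundles $M$. We need it for classes that are not algebraic.

\begin{lem}\label{lem:HRR}
For every $\alpha\in\oH^2(X,\C)$ we have $\int_{\widetilde X}e^{\pi^*\alpha}\td(\widetilde X)=\RR_X(q_X(\alpha))$.
\end{lem}
\begin{proof}
Both sides are polynomials in $\alpha$ and are constant along the Kuranishi family. They agree when $\alpha$ is the class of a line bundle on some fibre, by Hirzebruch--Riemann--Roch and the rationality of the singularities. By local Torelli, this applies to all the integral classes in an open cone around a K\"ahler class, and these are Zariski dense.
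\end{proof}

In particular, the leading term of $\RR_X$ is $C_Xt^n/(2n)!$.

\subsection{Lagrangian fibrations}
From now on $B=\P^n$. Let $f\colon X\to B$ be a lagrangian fibration of a projective primitive symplectic variety. We put $L=f^*\sO_B(1)$, fix an ample line bundle $H$, and write $X_b$ for the scheme-theoretic fibres. The general fibre is an abelian variety contained in $X_\reg$, and $f$ is equidimensional (\cite{Sch}), hence flat. We denote by $j\colon B_0\to B$ a dense Zariski open subset over which $f$ is smooth.

\begin{defn}
The fibration $f$ is \emph{admissible} if, for every prime divisor $D\subset B$, the multiplicities of the components of $f^*D$ have greatest common divisor $1$.
\end{defn}

Put $E=R^1f_*\sO_X$. A local $1$-form $\xi$ on $B$ corresponds through $\sigma$ to a vertical vector field $v(\xi)$ on $X_\reg$, which extends to $X$ by normality. Contracting it with the Atiyah class of $H$ defines a map $\mu\colon\Omega^1_B\to E$. The next lemma is a theorem of Matsushita (\cite{Mat}); over $\P^n$ it has a short proof that allows singularities.

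\begin{lem}\label{lem:Matsushita}
The map $\mu$ and the cup products $\bigwedge^iE\to R^if_*\sO_X$ are isomorphisms. For every $b\in B$ we have $\oH^*(X_b,\sO_{X_b})=\bigwedge^*E_b$, and $v\colon T_b^*B\to\oH^0(X_b,T_{X_b})$ is injective.
\end{lem}
\begin{proof}
Cup products give maps $\mu_i\colon\Omega^i_B\to R^if_*\sO_X$. They are isomorphisms over $B_0$, where $\mu$ is a non-zero constant times the differential of the polarisation. Since $R^if_*\sO_X=R^i(f\pi)_*\omega_{\widetilde X}$, these sheaves are torsion free and $R^nf_*\sO_X\cong\omega_B$ (\cite[Theorem~2.1, Proposition~7.6]{KolI}). So $\mu_n$ is a non-zero endomorphism of $\omega_B$, hence an isomorphism. Pairing with the image of $\mu_{n-i}$ gives a left inverse of $\mu_i$. The complementary summand is both torsion and torsion free, so it vanishes. The statements on $X_b$ follow by base change.
\end{proof}

As a consequence, $\RR_X(0)=\chi(\sO_X)=n+1$.

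\begin{lem}\label{lem:sigma}
The class of $\sigma$ restricts to zero in $\oH^2(X_b,\C)$ for every $b\in B$.
\end{lem}
\begin{proof}
As $\oH^0(B,\Omega^2_B)=0$, the map $\oH^2(X,\sO_X)\to\oH^2(X_b,\sO_{X_b})$ is zero. Hence $\bar\sigma$ pulls back to zero on a resolution of $(X_b)_{\mathrm{red}}$, that is, its restriction to $X_b$ has weight at most $1$ (\cite[Proposition~8.2.5]{Del}). We conclude by strictness, because $\oH^2(X,\Q)$ is pure.
\end{proof}

\subsection{Gegenbauer polynomials}\label{section:Gegenbauer}
The polynomials $G_k^m$ are given by
\begin{equation}\label{eqn:Gegenbauer}
G^m_k(1+w)=\sum_{i=0}^k\binom ki\frac{(k+m)_i}{\left(\frac{m+1}2\right)_i}\left(\frac w2\right)^i,
\end{equation}
where $(a)_i=a(a+1)\cdots(a+i-1)$. If $m'\geq m$, then $G^{m'}_k$ is a combination of $G^m_k,G^m_{k-2},\dots$ with non-negative rational coefficients (\cite[Section~7.1]{AAR}).

They are the zonal spherical functions of the orthogonal group (\cite[Chapter~9]{AAR}). Precisely, let $(W,q)$ be a non-degenerate complex quadratic space of dimension $m+2\geq5$ and let $\beta\in W$ be non-isotropic. By the branching rule, the finite-dimensional irreducible $\so(W)$-modules with a non-zero vector killed by $\so(\beta^\perp)$ are the spaces $W_{(k)}$ of harmonic tensors of degree $k\geq0$. This vector $w_k$ is unique up to a scalar, it is not isotropic, and
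\begin{equation}\label{eqn:zonal}
\frac{(\gamma w_k,w_k)}{(w_k,w_k)}=G^m_k\left(\frac{q(\gamma\beta,\beta)}{q(\beta)}\right)\qquad\text{for all }\gamma\in\operatorname{SO}(W).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dual fibration}\label{section:dual}

In this section $f\colon X\to B$ is admissible. We put $\Gamma=R^1f_*\Z$ and denote by $\bE$ the total space of $E$. By the exponential sequence and Lemma~\ref{lem:Matsushita}, $\Gamma$ is a subsheaf of $E$, each stalk $\Gamma_b=\oH^1(X_b,\Z)$ injects into the fibre $E_b$, and
\[ E_b/\Gamma_b=\Pic^0(X_b). \]
We also write $\Gamma\subset\bE$ for the union of the $\Gamma_b$. If $U\subset B$ is a ball and $X_U=f^{-1}(U)$, then $\oH^1(X_U,\sO)=\oH^0(U,E)$ and $\oH^1(X_U,\Z)=\oH^0(U,\Gamma)$.

Admissibility enters only through the following lemma (compare \cite{DMS} for manifolds).

\begin{lem}\label{lem:saturated}
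Let $U$ be a ball and $F$ a fibre over $U\cap B_0$. Then $\oH^1(X_U,\Z)\to\oH^1(F,\Z)$ is injective with torsion free cokernel. Moreover, $\Gamma=j_*j^*\Gamma$.
\end{lem}
\begin{proof}
Injectivity holds because $\Gamma\subset E$ and $E$ is locally free. Suppose that $\lambda|_F$ is divisible by a prime $p$. The \'etale $\Z/p$-cover $X'\to X_U$ defined by $\lambda$ is trivial over $F$, so the Stein factorisation of $X'\to U$ is a normal $\Z/p$-cover $U'\to U$, \'etale over $B_0$. If it ramified along a divisor $D$, all the multiplicities of $f^*D$ would be divisible by $p$, as $X'\to X_U$ is \'etale. By purity $U'\to U$ is therefore \'etale, hence trivial. So $X'\to X_U$ is trivial and $\lambda$ is divisible by $p$.

Finally, $R^1\pi_*\Q=0$ since the singularities are rational. The local invariant cycle theorem (\cite[6.2.9]{BBD}) for $f\pi$ then shows that $\Gamma\to j_*j^*\Gamma$ is surjective over $\Q$, and by the first part it is surjective over $\Z$.
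\end{proof}

\subsection{Cohomology of line bundles on the fibres}
Over a ball $U$, the tautological class in $\oH^1(X_U\times_U\bE_U,\sO)$ exponentiates to a line bundle $\cP_U$, whose restriction to $X_b\times\{\xi\}$ is $\exp(\xi)\in\Pic^0(X_b)$. Let $\cF_U$ be its derived direct image on $\bE_U$. It is a perfect complex whose formation commutes with base change, and up to isomorphism it is invariant under translation by local sections of $\Gamma$.

\begin{lem}\label{lem:local}
Let $b\in U$.
\begin{enumerate}
\item Near $0\in E_b$, the complex $\cF_U[n]$ is a line bundle on the zero section.
\item If $\lambda\in(\Gamma_b\otimes\R)\setminus\Gamma_b$, then $\cF_U$ vanishes near the image of $\lambda$ in $E_b$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $R$ be the local ring of $\bE$ at $0\in E_b$, and let $\xi_1,\dots,\xi_n$ be the fibre coordinates of a frame $\varepsilon_1,\dots,\varepsilon_n$. Represent $\cF_U$ by a minimal complex $K$ of free $R$-modules; by Lemma~\ref{lem:Matsushita}, $K^i=\bigwedge^iE_b\otimes R$. Modulo $(\xi_1,\dots,\xi_n)$ it computes $Rf_*\sO_X$, whose cohomology sheaves have the same ranks as the $K^i$. Hence all the entries of the differentials lie in $(\xi_1,\dots,\xi_n)$. Their linear part is the cup product with $2\pi\sqrt{-1}\sum\xi_i\varepsilon_i$, as in \cite{GL}. So the associated graded complex for the maximal ideal is the Koszul complex of $\xi_1,\dots,\xi_n$. It follows that $K$ is exact in degrees less than $n$, and by Nakayama's lemma $\oH^n(K)=R/(\xi_1,\dots,\xi_n)$.

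(2) After shrinking $U$ we may assume that $\lambda\in\oH^1(X_U,\Z)\otimes\R$. Then $M=\exp(\lambda)$ is a unitary flat line bundle on $X_U$. By Lemma~\ref{lem:saturated}, the restriction of $\lambda$ to a smooth fibre is not integral. So $M$ is non-trivial on that fibre and has no cohomology there. On the other hand, the sheaves
\[ R^if_*M=R^i(f\pi)_*(\omega_{\widetilde X}\otimes\pi^*M) \]
are torsion free, by Takegoshi's theorem for Nakano semipositive twists of the canonical bundle (\cite{Tak}). Hence $Rf_*M=0$, and $\oH^*(X_b,M|_{X_b})=0$ by base change.
\end{proof}

\begin{prop}\label{prop:Hausdorff}
The set $\Gamma$ is a closed submanifold of $\bE$, locally biholomorphic to $B$. Consequently $P=\bE/\Gamma$ is a Hausdorff complex manifold, and $P\to B$ is a submersion with fibres $\Pic^0(X_b)$.
\end{prop}
\begin{proof}
The set $\Gamma$ is contained in the support of $\cF_U$, so by Lemma~\ref{lem:local}(1) it coincides with the zero section in a neighbourhood of the latter. Translating by local sections of $\Gamma$, it only remains to show that $\Gamma$ is closed.

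Let $\xi\in E_b$ lie in the closure of $\Gamma$. So do its multiples, and by semicontinuity the group generated by $\exp(\xi)$ is contained in
\[ \Sigma=\{M\in\Pic^0(X_b)\mid \oH^0(X_b,M)\neq0\}. \]
This is a Zariski closed subset of the algebraic group $\Pic^0(X_b)$, in which the origin is isolated by Lemma~\ref{lem:local}(1). Any algebraic subgroup contained in $\Sigma$ is therefore finite. Hence $\xi\in\Gamma_b\otimes\Q$, and $\xi\in\Gamma_b$ by Lemma~\ref{lem:local}(2).
\end{proof}

\begin{defn}
We call $P\to B$ the \emph{dual fibration} of $f$, and we denote by $Z\subset P$ its zero section.
\end{defn}

\subsection{Sections and their classes}\label{section:sections}
Let $\oH^2_f\subset\oH^2(X,\Z)$ be the group of classes that vanish on every fibre. It is orthogonal to $L$ by the Fujiki relation. Since $\oH^3(B,\Z)=0$, the Leray spectral sequence gives
\[ \oH^2_f/\Z L\cong\oH^1(B,\Gamma). \]
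A continuous section $s$ of $P$ has local lifts $s_i$ to $\bE$, and the differences $s_i-s_j$ define a class $[s]\in\oH^1(B,\Gamma)$. As the sheaf of continuous sections of $\bE$ is fine, every class arises in this way, and two sections with the same class are homotopic. We denote by $\alpha_s\in\oH^2_f$ any lift of $[s]$; the number $q_X(\alpha_s)$ does not depend on the lift.

A class comes from a holomorphic section exactly when it dies in $\oH^1(B,E)=\oH^2(X,\sO_X)$, that is, when its lifts are of type $(1,1)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Huybrechts--Riemann--Roch polynomial as an intersection number}\label{section:formula}

This section is devoted to the following two statements. The image $Z_s$ of a section is oriented by $B$, and intersection numbers are taken in the manifold $P$.

\begin{thm}\label{thm:formula}
Let $f\colon X\to B$ be admissible and let $s$ be a continuous section of $P$. Then $Z_s\cdot Z=(-1)^n\RR_X(q_X(\alpha_s))$.
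\end{thm}

\begin{thm}\label{thm:invariance}
Let $f_i\colon X_i\to B$, for $i=1,2$, be admissible, and suppose that their generic fibres are torsors under the same abelian variety over $\C(B)$. Then $\RR_{X_1}(t)=\RR_{X_2}(ct)$ for some $c\in\Q_{>0}$, and $c^n=C_{X_1}/C_{X_2}$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:formula}}
Represent $[s]$ by a cocycle $\lambda_{ij}$ on a finite cover of $B$ by balls $U_i$. Gluing the $\bE_{U_i}$ by the rule $\xi_i=\xi_j+\lambda_{ij}$ gives an affine bundle $\bE_s\to B$, with a local biholomorphism $\bE_s\to P$. Let $Z'\subset\bE_s$ be the preimage of $Z$. If $\{\varphi_j\}$ is a partition of unity subordinate to the cover, the formulas
\[ u_i=\sum_j\varphi_j\lambda_{ij} \]
define a smooth section $u$ of $\bE_s$. Its image in $P$ has class $[s]$, so that
\begin{equation}\label{eqn:homotopy}
u(B)\cdot Z'=Z_s\cdot Z.
\end{equation}
What we gain is that $u_i(b)$ lies in the real span of $\Gamma_b$, for every $b\in U_i$.

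Next we glue the line bundles $\cP_{U_i}$. Let $p\colon Y=X\times_B\bE_s\to\bE_s$ be the projection. The $\cP_{U_i}$ define a global section of $R^1p_*\sO_Y^*$, and the obstruction to lifting it to $\Pic(Y)$ lies in $\oH^2(\bE_s,\sO^*)$. Now $\bE_s$ is a torsor under $\Omega^1_{\P^n}$ and $h^1(\Omega^1_{\P^n})=1$. So $\bE_s$ is either $T^*\P^n$ or the complement of the incidence divisor in $\P^n\times(\P^n)^\vee$. The second space is Stein. The first is a resolution of a Stein space and has trivial canonical bundle, so Grauert--Riemenschneider vanishing applies to it. In both cases $\oH^2(\bE_s,\sO)=0$ and $\oH^3(\bE_s,\Z)=0$, whence $\oH^2(\bE_s,\sO^*)=0$.

We obtain a line bundle $\cP$ on $Y$ that is isomorphic to $\cP_{U_i}$ over each $U_i$. Its first Chern class $\alpha\in\oH^2(Y,\Z)=\oH^2(X,\Z)$ belongs to $\oH^2_f$. Since the local logarithms of $\cP$ differ by $\lambda_{ij}$, the image of $\alpha$ in $\oH^1(B,\Gamma)$ is $[s]$, up to a sign convention. In particular $q_X(\alpha)=q_X(\alpha_s)$.

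Put $\cF=Rp_*\cP$. By Lemma~\ref{lem:local}, Proposition~\ref{prop:Hausdorff} and the choice of $u$, the complex $\cF[n]$ is a line bundle on $Z'$ in some neighbourhood of $u(B)$. On a smaller, relatively compact neighbourhood $W$ we thus have
\begin{equation}\label{eqn:ch1}
\ch(\cF)=(-1)^n[Z']+(\text{terms of degree greater than }2n)\in\oH^*(W,\Q).
\end{equation}

Because $X$ has rational singularities, $\cF$ is also the direct image of the pullback of $\cP$ under $\tilde p\colon\widetilde X\times_B\bE_s\to\bE_s$. This is a projective morphism of complex manifolds, obtained from $f\pi$ by base change along an affine bundle. The Grothendieck--Riemann--Roch theorem (\cite{AH,Lev}) gives, on $W$,
\begin{equation}\label{eqn:ch2}
\ch(\cF)\td(B)=(f\pi)_*\big(e^{\pi^*\alpha}\td(\widetilde X)\big),
\end{equation}
where classes on $B$ are pulled back to $W$. Integrate \eqref{eqn:ch2} over $u(B)$. The left hand side gives $(-1)^nZ_s\cdot Z$, by \eqref{eqn:homotopy} and \eqref{eqn:ch1}. The right hand side gives $\RR_X(q_X(\alpha_s))$, by Lemma~\ref{lem:HRR}. \qed

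\subsection{Proof of Theorem~\ref{thm:invariance}}
Over a small enough $B_0$, the variations of Hodge structure $R^1f_{i*}\Z$ are isomorphic. By Lemma~\ref{lem:saturated}, the isomorphism extends to $\Gamma_1\cong\Gamma_2$. Outside a subset of codimension two, $B\setminus B_0$ is a smooth divisor, and there $E_i$ is the graded piece $\Gr_F^0$ of the lower canonical extension (\cite[Theorem~2.6]{KolII}, applied to $f_i\pi_i$). Since the $E_i$ are locally free, the isomorphism extends to $E_1\cong E_2$ on all of $B$. The two dual fibrations are therefore isomorphic, and we drop the indices on $\Gamma$ and $E$.

Let $q_i$ be the quadratic form induced by $q_{X_i}$ on $\oH^1(B,\Gamma)$. It is not zero, since by Lemma~\ref{lem:sigma} the space $\oH^1(B,\Gamma)\otimes\R$ contains the positive plane spanned by the real and imaginary parts of $\sigma_i$. Theorem~\ref{thm:formula} gives $\RR_{X_1}\circ\,q_1=\RR_{X_2}\circ\,q_2$. The terms of top degree read $C_{X_1}q_1^n=C_{X_2}q_2^n$. Hence $q_2=cq_1$ for a rational number $c$ with $c^n=C_{X_1}/C_{X_2}$, and $\RR_{X_1}(t)=\RR_{X_2}(ct)$.

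It remains to see that $c>0$. By the Hodge index theorem, both forms are negative definite on the kernel of $\oH^1(B,\Gamma)\otimes\R\to\oH^1(B,E)\cong\C$. If this kernel is zero, then $\oH^1(B,\Gamma)$ has rank two and both forms are positive definite. \qed

\subsection{Moduli spaces of sheaves on abelian surfaces}
Let $S$ be an abelian surface and $v=mw$ a Mukai vector, with $w$ primitive, $w^2=2k>0$ and $m\geq2$. We leave aside the case $(m,k)=(2,1)$, which leads to OG6 and is treated in \cite{Rio}. For a $v$-general polarisation, an Albanese fibre $K_v$ of the moduli space of semistable sheaves is an irreducible symplectic variety of dimension $2n=v^2-2$, whose locally trivial deformation class depends only on $(m,k)$ (\cite{PRa}). It has the same Fujiki constant as a generalised Kummer variety of that dimension (\cite{PRb}).

\begin{cor}\label{cor:Kummer}
We have $\RR_{K_v}(t)=(n+1)\binom{t/2+n}{n}$.
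\end{cor}
\begin{proof}
We may assume that $\NS(S)=\Z H$ with $H^2=2k$, and that $v=(0,mH,m)$. Put $v'=(0,mH,1)$, so that $K_{v'}$ is a manifold of type $\Kum_n$ (\cite{Yos}). Both varieties are fibred over $|mH|\cong\P^n$ by the support. Over a smooth curve $C$, both fibres are torsors under the kernel of $\Pic^0(C)\to S$, which is connected by the Lefschetz theorem.

If $C$ is integral, then line bundles on $C$ are stable and $\Pic^0(C)\to S$ is surjective, hence smooth. So near $C$ both fibrations have local sections contained in the smooth locus. The curves $C_1+C_2\in|mH|$ with $C_i\equiv m_iH$ form a locus of codimension $2m_1m_2k-1\geq3$. Both fibrations are therefore admissible, and Theorem~\ref{thm:invariance} applies with $c=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Compactification of the dual fibration}\label{section:compactification}

We keep an admissible fibration $f\colon X\to B$ and put $P_0=P|_{B_0}$, which is an abelian scheme. We need a symplectic compactification that contains $P$ over every point of $B$, and not only in codimension one.

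\begin{prop}\label{prop:compactification}
There are a projective $\Q$-factorial primitive symplectic variety $X^\vee$, a lagrangian fibration $g\colon X^\vee\to B$ extending $P_0\to B_0$, and a holomorphic open embedding $P\subset X^\vee$ extending the identity of $P_0$, such that:
\begin{enumerate}
\item every prime divisor of $X^\vee$ meets $P$;
\item the transcendental parts of $\oH^2(X,\Q)$ and $\oH^2(X^\vee,\Q)$ are isomorphic.
\end{enumerate}
\end{prop}

We again write $L$ for $g^*\sO_B(1)$, and we write $q$ for the BBF form of $X^\vee$. Since $P\to B$ is a submersion with connected fibres, (1) says that the vertical prime divisors of $X^\vee$ are exactly the divisors $g^*D$, with $D\subset B$ prime. Let $\beta\in\NS(X^\vee)_\Q$ be the class such that $q(\beta,-)$ is the degree on a line of $Z\cong\P^n$. Thus $q(\beta,L)=1$.

\begin{prop}\label{prop:negative}
We have $q(\beta)<0$.
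\end{prop}

\subsection{Proof of Proposition~\ref{prop:compactification}}
We first embed $P$ in a projective variety, through the action of $T^*B$ on $X$ (compare \cite{dCKS}). Let $A\to B_0$ be the abelian scheme of translations of the smooth fibres, and let $\bar A$ be its closure in the relative Hilbert scheme of $X\times_BX$, an automorphism being identified with its graph. Choose an isogeny $\psi\colon P_0\to A$ whose composition with the polarisation $A\to P_0$ is the multiplication by an integer. There is a constant $a\neq0$ such that $\psi$ sends the class of $\xi\in E_b$ to the flow of $v(\mu^{-1}\xi)$ at time $a$.

This formula makes sense for every $b\in B$ and defines a holomorphic map $\bE\to\bar A$. By continuity it is invariant under $\Gamma$, and by the last assertion of Lemma~\ref{lem:Matsushita} the induced map $P\to\bar A$ has discrete fibres. Let $\bar P$ be the normalisation of $\bar A$ in the function field of $P_0$; it coincides with $P_0$ over $B_0$. As $P$ is normal and $\bar P\to\bar A$ is finite, we get a holomorphic map $P\to\bar P$ with discrete fibres. It is open because $\bar P$ is normal of the same dimension. It is injective on the dense open set $P_0$ and $P$ is Hausdorff, so it is injective, and hence an open embedding. After resolving singularities we may assume that $\bar P$ is smooth and projective.

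We now construct the symplectic form. The generic fibre of $f$ is a torsor of finite order, so there is a rational map $\phi\colon X\dashrightarrow\bar P$ over $B$ that is an isogeny on the general fibre, up to a translation. The time-one flow of $v(\xi)$ changes $\sigma$ by $\pm f^*d\xi$. This is additive in $\xi$, so translations by local torsion sections of $A$ preserve $\sigma$. Hence $\sigma=\phi^*\sigma^\vee$, where $\sigma^\vee$ is a multiple of the trace of $\sigma$ and is therefore holomorphic on $\bar P$. The existence of $\phi$ also shows that $h^{1,0}(\bar P)=0$, that $h^{2,0}(\bar P)=1$, and that $X$ and $\bar P$ have isomorphic transcendental parts in degree two.

The canonical bundle of $P$ is the pullback of $\omega_B\otimes\det E^{-1}$, which is trivial. So $(\sigma^\vee)^n|_P$ can be viewed as a non-zero holomorphic function. It is constant on the compact fibres and on $Z$, hence constant. Thus $\sigma^\vee$ is symplectic on $P$.

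The last step follows \cite[Section~2]{Sac}. Let $\Delta$ be the sum of the prime divisors of $\bar P$ that are disjoint from $P$; they lie over $B\setminus B_0$. The divisor $K_{\bar P}=\operatorname{div}(\sigma^\vee)^n$ is effective and supported on $\Delta$. Every prime divisor $D\subset B$ is dominated by a prime divisor not contained in $\Delta$, namely the one containing $P|_D$. In other words, $K_{\bar P}+\epsilon\Delta$ is effective and very exceptional over $B$. For $0<\epsilon\ll1$, by \cite[Theorem~1.8]{Bir}, the minimal model program for $(\bar P,\epsilon\Delta)$ over $B$, with scaling of an ample divisor, terminates and contracts $\Delta$. Each step only contracts curves in the transform of $\Delta$, so it does not affect $P$. Let $X^\vee$ be the outcome. It is $\Q$-factorial, and $\sigma^\vee$ is non-degenerate in codimension one, hence on all of $X^\vee_\reg$. By what we know about $\bar P$, it is a primitive symplectic variety satisfying (1) and (2). \qed

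\subsection{Proof of Proposition~\ref{prop:negative}}
Take a symmetric ample divisor on the generic fibre of $g$, and add a multiple of $L$ to its closure so as to obtain a divisor $\theta$ with $\sO(\theta)|_Z$ trivial. Then $q(\theta,\beta)=0$, and by the Hodge index theorem it is enough to show that $q(\theta)>0$.

For $N\geq2$, the multiplication $[N]$ is a rational self-map of $X^\vee$ that restricts to a local biholomorphism of $P$. So it is \'etale in codimension one and contracts no divisor. The class $[N]^*\theta-N^2\theta$ is vertical, hence a multiple of $L$, and it is trivial on $Z$. Therefore
\[ [N]^*\theta\sim N^2\theta,\qquad [N]^*L\sim L. \]

By \cite{BCHM}, $\theta$ has an ample model $X^\vee\dashrightarrow X'$ over $B$. This birational contraction is an isomorphism on the generic fibre, and it cannot contract a divisor of the form $g^*D$. So it is an isomorphism in codimension one, and $X'$ is a primitive symplectic variety. The locus in $X^\vee$ where it is not a local isomorphism is invariant under the hamiltonian flows of local functions on $B$. These flows are locally transitive on the connected fibres of $P$, so this locus meets $P$ in a union of fibres, and it meets $Z$ in codimension at least two.

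Let $\ell\subset B$ be a general line and $Y\subset X'$ its preimage. It is a normal projective variety of dimension $n+1$, whose smooth locus contains $Z|_\ell$. The map $[N]$ restricts to a rational self-map of $Y$ of degree $N^{2n}$, with the properties listed above. For $a\gg0$, both $H_1=\theta+aL$ and $H_N=N^2\theta+aL$ are ample on $Y$. Let $p_1,p_2$ be the projections from the normalised graph of $[N]$. By the negativity lemma, $p_2^*H_1=p_1^*H_N-R$ with $R$ effective and $p_1$-exceptional. Since $L^2=0$ on $Y$,
\[ (N^{2n+2}-N^{2n})\int_Y\theta^{n+1}=H_N^{n+1}-N^{2n}H_1^{n+1}=\sum_{i=0}^nR\cdot(p_1^*H_N)^i\cdot(p_2^*H_1)^{n-i}. \]
All the summands are non-negative. As $p_1^*H_N+p_2^*H_1$ is ample, the sum is positive unless $R=0$.

If $R=0$, then $[N]$ is a finite endomorphism of $Y$. By purity it is \'etale over the smooth locus, so the preimage of $Z|_\ell\cong\P^1$ is a trivial cover, and the $N$-torsion of $P_0$ has trivial monodromy along $\ell\cap B_0$. If this happened for all $N$, then $\Gamma|_{B_0}$ would be constant, by Zariski's theorem on fundamental groups. This contradicts Lemma~\ref{lem:saturated}, because $\oH^0(B,\Gamma)\subset\oH^0(B,\Omega^1_B)=0$.

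Hence $\int_{X'}\theta^{n+1}L^{n-1}>0$. By the Fujiki relation this is a positive multiple of $q_{X'}(\theta)q_{X'}(\theta,L)^{n-1}$, and $q_{X'}(\theta,L)>0$ because $\theta$ is relatively ample. So $q_{X'}(\theta)>0$, and $q(\theta)>0$ by Lemma~\ref{lem:small}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positivity of the Huybrechts--Riemann--Roch polynomial}\label{section:positivity}

We come to the last of the three theorems.

\begin{thm}\label{thm:positivity}
Let $X$ be a primitive symplectic variety with $b_2=b_2(X)\geq5$, locally trivial deformation equivalent to one with an admissible lagrangian fibration. There are rational numbers $\rho>0$ and $c_0,\dots,c_n\geq0$, with $c_n>0$ and $c_{n-1}=0$, such that
\[ \RR_X(t)=\sum_{k=0}^nc_k\,G_k^{b_2}(1+t/\rho). \]
In particular, the coefficients of $1,t,\dots,t^n$ in $\RR_X$ are positive.
\end{thm}

\subsection{Some preliminary results}
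Let $Y$ be a projective primitive symplectic variety of dimension $2n$, put $V=\oH^2(Y,\Q)$ with its BBF form $q$, and let $\widetilde V$ be the orthogonal sum of $V$ and a hyperbolic plane. For $\gamma\in V_\C$, let $e_\gamma$ be the cup product with $\gamma$ on $\IH^*(Y,\C)$, and let $h$ act on $\IH^k$ as $k-2n$. On even degrees we use the symmetric form
\[ \langle y,y'\rangle=(-1)^k\int_Yy\cdot y',\qquad y\in\IH^{2k}. \]

The next statement is due to Looijenga--Lunts and Verbitsky for manifolds (\cite{LL,Ver}). For intersection cohomology see \cite{FSY}, in the presence of a symplectic resolution, and \cite{Tig}, for isolated singularities. We need it for arbitrary singularities, but only when there is a lagrangian fibration. The proof combines the density of monodromy, which is also used in \cite{Tig}, with the $\mathfrak{sl}_2\times\mathfrak{sl}_2$-action attached to a fibration, as in \cite{SY}.

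\begin{prop}\label{prop:LLV}
Suppose that $b_2(Y)\geq5$ and that $Y$ has a lagrangian fibration $g\colon Y\to B$.
\begin{enumerate}
\item If $q(\gamma)\neq0$, there is an $\mathfrak{sl}_2$-triple $(e_\gamma,h,\Lambda_\gamma)$.
\item These triples generate a representation of $\so(\widetilde V)$, defined over $\Q$, for which $\langle\,,\rangle$ is invariant. For $x\in\so(V)$ we have $[x,e_\gamma]=e_{x\gamma}$. If $\beta\in V$ is not isotropic, the triples with $\gamma\in\beta^\perp$ generate the stabiliser of $\beta$ in $\so(\widetilde V)$.
\item If $\theta$ is a real $(1,1)$-class with $q(\theta)>0$, then $\langle\,,\rangle$ is positive definite on the real classes of type $(n,n)$ in $\ker e_\theta$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the Hodge theory of intersection cohomology and of projective maps (\cite{Sai88,Sai90}; see also \cite{dCM}). Let $\mathbf G$ be the algebraic group of pairs $(a,\bar a)\in\operatorname{GL}(\IH^*)\times\operatorname{O}(V)$ such that $a$ preserves the grading and the intersection form, and $ae_\gamma a^{-1}=e_{\bar a\gamma}$ for all $\gamma$. Locally trivial families are topologically locally trivial (\cite{AV}), so monodromy operators lift to $\mathbf G$. By Section~\ref{section:psv} and Borel's density theorem, the image of $\mathbf G$ contains $\operatorname{SO}(V)$. Since hard Lefschetz holds for an ample class, (1) follows.

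For (3), join $\pm\theta$ to an ample class by a segment of $(1,1)$-classes of positive square. By (1), along the segment the primitive classes of type $(n,n)$ form a continuous family of subspaces on which $\langle\,,\rangle$ is non-degenerate. At the ample end the form is positive definite, by the Hodge--Riemann relations.

Let us prove (2). Let $L=g^*\sO_B(1)$, and add a multiple of $L$ to an ample class to get an isotropic class $\eta$. The graded pieces of the perverse filtration are
\[ \Gr_i^j=\oH^j\big(B,{}^p\mathcal H^i(Rg_*IC_Y)\big),\qquad\text{a subquotient of }\IH^{2n+i+j}. \]
On their sum, $e_\eta$ raises $i$ by two, $e_L$ raises $j$ by two, and each satisfies hard Lefschetz for its own index. For $i,j\geq0$, the biprimitive part
\[ Q^{i,j}=\ker e_\eta^{i+1}\cap\ker e_L^{j+1}\subset\Gr_{-i}^{-j} \]
is polarised, up to sign, by $\int_Y e_\eta^ie_L^jy\cdot y'$.

Let $\bar x\in\so(V)$ act by $1$ on $L$, by $-1$ on $\eta$ and by $0$ on their orthogonal complement. The circle defining the Hodge structure lies in $\mathbf G(\R)$ and centralises $\bar x$. Lift $\bar x$ to the real Lie algebra of $\mathbf G$, average over the circle, and take the hyperbolic part of the Jordan decomposition. This gives a lift $x$ that preserves Hodge types and is diagonalisable over $\R$. It preserves the perverse filtration, which in each degree is a reindexing of the weight filtration of $e_L$, and it preserves each $Q^{i,j}$.

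Let $y\in Q^{i,j}_\C$ be an eigenvector of $x$ of pure Hodge type, with eigenvalue $w$. Then $\int_Y e_\eta^ie_L^jy\cdot\bar y\neq0$, and since $x$ is skew we get $2w+j-i=0$. By the Lefschetz decomposition, $x$ acts on every $\Gr_i^j$ as the scalar $(j-i)/2$. Its eigenspaces therefore split the perverse filtration, compatibly with $e_L$ and $e_\eta$. We obtain on $\IH^*$ two commuting $\mathfrak{sl}_2$-triples $(e_L,h_L,\Lambda_L)$ and $(e_\eta,h_\eta,\Lambda_\eta)$ with $h_L+h_\eta=h$.

Hence $\Lambda_{aL+a'\eta}=a^{-1}\Lambda_L+a'^{-1}\Lambda_\eta$. On the plane spanned by $L$ and $\eta$, the operator $d_\gamma=\frac12q(\gamma)\Lambda_\gamma$ is then linear in $\gamma$, and a direct computation gives
\begin{equation}\label{eqn:relations}
\begin{gathered}
[d_\gamma,d_{\gamma'}]=0,\qquad [e_\gamma,d_\gamma]=\tfrac12q(\gamma)h,\\
[[e_\gamma,d_{\gamma'}],e_\gamma]=2q(\gamma,\gamma')e_\gamma-q(\gamma)e_{\gamma'},
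\end{gathered}
\end{equation}
as well as the last identity with $e$ and $d$ exchanged. The group $\mathbf G(\C)$ is transitive on the non-degenerate planes of $V_\C$. So $d$ extends to a linear map on $V_\C$, and \eqref{eqn:relations} holds for all $\gamma,\gamma'$. As the $e_\gamma$ commute, $[[e_\gamma,d_{\gamma'}],e_{\gamma''}]$ is symmetric in $\gamma$ and $\gamma''$ and is determined by polarisation, and likewise with $e$ and $d$ exchanged. These are the brackets of
\[ \so(\widetilde V)=V\oplus\big(\textstyle\bigwedge^2V\oplus\Q h\big)\oplus V, \]
where $\bigwedge^2V=\so(V)$ acts through the antisymmetric part of $[e_\gamma,d_{\gamma'}]$; the brackets within the middle summand follow from the Jacobi identity. The same description, with $\beta^\perp$ in place of $V$, gives the statement on stabilisers. Finally, $e_\gamma$ and $h$ are skew for $\langle\,,\rangle$, hence so is $\Lambda_\gamma$.
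\end{proof}

We also need a deformation on which the dual fibration has enough holomorphic sections.

\begin{lem}\label{lem:deformation}
Let $f\colon X\to B$ be admissible, with $b_2(X)\geq5$. Then some small locally trivial deformation of $X$ has Picard rank $3$ and an admissible fibration whose dual has a holomorphic section $s$ with $q_X(\alpha_s)<0$.
\end{lem}
\begin{proof}
Let $\mathcal X\to T$ be the locally trivial Kuranishi family of $(X,L,H)$. Its fibres are projective, and $T$ is open in the period domain of $\langle L,H\rangle^\perp$, which has dimension $b_2-4\geq1$. The sections of $L$ extend (\cite[Theorems~A.1 and~A.2]{EFGMS}; see \cite[Proposition~2.5]{OR}), so $f$ extends to a flat morphism $\mathcal X\to B\times T$ that is a lagrangian fibration $f_z$ for each $z\in T$.

For $z$ near $0$ the fibration $f_z$ is admissible. Indeed, fix a general line $\ell\subset B$, so that no fibre of $f$ over $\ell$ is divisible as a cycle. If $f_z$ is not admissible, then its fibres over a whole divisor, and thus over some point of $\ell$, are divisible by a prime $p$. This prime divides the degree of the fibres. If this happened for a sequence $z\to0$, then by the compactness of cycles of bounded degree some fibre of $f$ over $\ell$ would be divisible too.

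By constructibility, after shrinking $T$ only finitely many subspaces $K\subset\oH^2(X,\Q)$ occur as the kernel of the restriction to a fibre of some $f_z$. All of them contain $L$. If $K$ does not contain $L^\perp$, then the condition $\sigma_z\in K_\C$ defines a nowhere dense analytic subset of $T$. Points of Picard rank $3$ are dense in $T$, so we may choose one, $z$, outside these subsets. By Lemma~\ref{lem:sigma}, every class in $L^\perp$ then restricts to a torsion class on each fibre of $f_z$. Take a non-zero integral $(1,1)$-class orthogonal to $L$ and $H$. It has negative square, and by constructibility a multiple of it vanishes on all the fibres. By Section~\ref{section:sections}, this multiple is the class of a holomorphic section.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positivity}}
Since $\RR_X$ is a locally trivial deformation invariant, we may assume that $X$, $f$ and $s$ are as in the conclusion of Lemma~\ref{lem:deformation}. Let $X^\vee$, $q$ and $\beta$ be as in Section~\ref{section:compactification}, and put $V=\oH^2(X^\vee,\Q)$. For $u\in\Z$, the section $Z_{us}\cong\P^n$ is a subvariety of $X^\vee_\reg$; let $\beta_u\in V$ be dual to its lines, so that $\beta_0=\beta$.

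\emph{The action of the translation.} The translation $\tau$ by $s$ is a birational self-map of $X^\vee$ and an automorphism of $P$, so it is an isomorphism in codimension one. It preserves $\sigma^\vee$, since $B$ has no holomorphic $2$-forms. By Lemma~\ref{lem:small} it induces an isometry $\tau_*$ of $\NS(X^\vee)_\Q$, which preserves the lattice of Weil divisor classes, fixes $L$ and sends $\beta_u$ to $\beta_{u+1}$. Extend it to $V$ by the identity on the transcendental part.

The algebraic part of $L^\perp/L$ is negative definite. After replacing $s$ by a multiple, we may thus assume that $\tau_*$ acts trivially on $L^\perp/L$. Then $\tau_*=\exp(\nu)$ is an Eichler transvection: we have
\[ \nu(\gamma)=q(\gamma,L)\delta-q(\gamma,\delta)L \]
for an algebraic class $\delta$ orthogonal to $L$ and $\beta$. As $s$ has infinite order, $\tau_*$ does not fix the class of an ample divisor, as one sees on the generic fibre. So $\delta\neq0$ and $q(\delta)<0$. We record that
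\begin{equation}\label{eqn:angle}
\frac{q(\exp(w\nu)\beta,\beta)}{q(\beta)}=1-\frac{w^2q(\delta)}{2q(\beta)}.
\end{equation}
The classes $L,\beta,\delta$ are independent, and by Proposition~\ref{prop:compactification}(2) the transcendental part of $V$ has dimension $b_2-3$. Hence $m=\dim V$ satisfies $m\geq b_2\geq5$, and Proposition~\ref{prop:LLV} applies to $X^\vee$. In particular $\nu$ acts on $\IH^*(X^\vee,\Q)$ as a nilpotent operator. It preserves Hodge types, being a multiple of $[e_\delta,d_L]$.

\emph{The classes of the sections.} Let $z_u\in\IH^{2n}(X^\vee,\Q)$ be the class of $Z_{us}$. These classes have type $(n,n)$ and lie in a lattice, the image of $\oH_c^{2n}(X^\vee_\reg,\Z)$. A class orthogonal to $\beta_u$ restricts to zero on $Z_{us}$, so it kills $z_u$. By Theorem~\ref{thm:formula} and translation invariance,
\begin{equation}\label{eqn:pairing}
\langle z_u,z_{u'}\rangle=\RR_X\big((u-u')^2q_X(\alpha_s)\big).
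\end{equation}

Put $y_u=\exp(-u\nu)z_u$. Since $\exp(-u\nu)$ is a polynomial in $u$ with rational coefficients, the $y_u$ also lie in a lattice. They belong to the space $I$ of real $(n,n)$-classes killed by $e_\gamma$ for all $\gamma\in\beta^\perp$, and $\langle y_u,y_u\rangle=n+1$. By Proposition~\ref{prop:negative}, $\beta^\perp$ contains a $(1,1)$-class of positive square, so $\langle\,,\rangle$ is positive definite on $I$ by Proposition~\ref{prop:LLV}(3). Therefore the $y_u$ take only finitely many values, and one value $y$ is taken infinitely often. By \eqref{eqn:pairing}, the equality
\begin{equation}\label{eqn:coefficient}
\langle\exp(w\nu)y,y\rangle=\RR_X\big(w^2q_X(\alpha_s)\big)
\end{equation}
holds for infinitely many integers $w$, hence for all $w$.

\emph{The expansion.} We have $hy=0$ and $e_\gamma y=0$ for $\gamma\in\beta^\perp$. So $\Lambda_\gamma y=0$ whenever $\gamma\in\beta^\perp$ is not isotropic, and $y$ is killed by the stabiliser of $\beta$ in $\so(\widetilde V)$. By Section~\ref{section:Gegenbauer} we can write $y=\sum_ky^{(k)}$, with $y^{(k)}$ in the isotypic component of $\widetilde V_{(k)}$. Here $k\leq n$, since the eigenvalues of $h$ are at most $2n$. The $y^{(k)}$ are the components of $y$ in the eigenspaces of the Casimir operator, which is rational and commutes with the $e_\gamma$ and with the Hodge circle. So they are rational, mutually orthogonal elements of $I$, and
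\[ c_k'=\langle y^{(k)},y^{(k)}\rangle\geq0. \]
Combining \eqref{eqn:zonal}, \eqref{eqn:angle} and \eqref{eqn:coefficient}, we find
\[ \RR_X(t)=\sum_{k=0}^nc_k'\,G_k^m(1+t/\rho),\qquad\text{where}\quad\rho=-\frac{2\,q(\beta)\,q_X(\alpha_s)}{q(\delta)}. \]
The three squares in this formula are negative, so $\rho>0$. As $\RR_X$ has degree $n$, we have $c_n'>0$.

Let us check that $c'_{n-1}=0$. If a resolution of $X^\vee$ has $r$ exceptional divisors, then by $\Q$-factoriality its second Betti number is $m+r$. The group $\IH^2(X^\vee)$ is a summand of the cohomology of the resolution, and it injects into $\oH^2(X^\vee_\reg)$, where the exceptional classes die. Hence $\IH^2(X^\vee,\Q)=V$. This space is contained in the copy of $\widetilde V_{(n)}$ generated by $\IH^0$, whereas a copy of $\widetilde V_{(n-1)}$ would contribute a further class of degree two. So $y^{(n-1)}=0$.

Since $m\geq b_2$, each $G^m_k$ is a non-negative combination of $G^{b_2}_k,G^{b_2}_{k-2},\dots$. This gives the stated expansion, and the positivity of the coefficients follows from \eqref{eqn:Gegenbauer}. \qed

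\medskip
We end with two consequences. For manifolds, the first is due to Jiang (\cite{Jia}); for manifolds and orbifolds, the second is due to Beckmann and Song (\cite{BS}).

\begin{cor}
Let $X$ be as in Theorem~\ref{thm:positivity}.
\begin{enumerate}
\item If $X$ is projective and $M$ is a nef and big line bundle, then $h^0(X,M)\geq n+2$.
\item If $-\lambda_1,\dots,-\lambda_n$ are the complex roots of $\RR_X$, then $\rho=\frac1n\sum_i\lambda_i$ and
\[ (b_2+2n-2)\sum_{i=1}^n(\lambda_i-\rho)^2\leq n(n-1)\rho^2. \]
\end{enumerate}
\end{cor}
\begin{proof}
By Kawamata--Viehweg vanishing, $h^0(X,M)=\RR_X(q_X(M))>\RR_X(0)=n+1$. For (2), the polynomial $G_n^{b_2}(z)$ is a positive multiple of
\[ z^n-\frac{n(n-1)}{2(b_2+2n-2)}z^{n-2}+\cdots. \]
The two assertions are then the conditions $c_{n-1}=0$ and $c_{n-2}\geq0$, written in terms of the roots $z=1-\lambda_i/\rho$.
\end{proof}

\end{document}
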